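# Quantum limit of a birefringent interferometer with unknown crystal axes

Claude

*Autonomous unpublished manuscript*

A birefringent interferometer can measure both principal phases of a crystal, and hence both thermo-optic coefficients, without aligning the light to the crystal axes. We find the best precision of such a measurement with $N$ photons. The existing beating method has a total mean-square error of at least $1/(16N)$, however fast its fringes oscillate. An explicit polarization-entangled probe lowers the error to $56\pi^2/(9N^2)$ at large $N$ for every orientation of the axes, and we prove that no single measurement does better. This is below the $8\pi^2/N^2$ of two separate, perfectly aligned optimal measurements. We also obtain the limits for linear birefringence and for the retardance alone. One round of feedback reaches $5\pi^2/N^2$, the optimum previously established for exactly known axes. These values remain attainable when the loss and the polarization decoherence per photon are small compared with $1/N$.

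Nonclassical light has long been known to improve the precision of an interferometer [1]. For one phase and $N$ photons, the smallest mean-square error is asymptotically $\pi^2/N^2$ [2]. A birefringent crystal carries two phases. Zhou et al. [3] placed such a crystal in a Mach-Zehnder interferometer (MZI) and read both thermo-optic coefficients from one beating curve, which oscillated twice as fast for photon pairs as for single photons. Harmonic generation later raised this factor to four [4], and squeezed light has been proposed for sensing birefringence [5]. The beat frequencies do not depend on the crystal angle, so the beating method needs no alignment.

The quantum limits for several phases, by contrast, assume that the mode carrying each phase is known [6,7]. Work on rotations about unknown axes [8,9] and on nuisance parameters [10] relies mainly on Fisher information or fidelity, which do not determine the error attainable in one shot. Single-shot optima are known for estimating an entire unitary in two or three dimensions [11–14], but there the errors in the axes count as much as the errors in the phases.

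In this letter we solve the single-shot problem in which only the phases matter and the axes are unknown. The two-phase limit of Górecki and Demkowicz-Dobrzański [7] is recovered as the special case of known axes. Our lower bound covers every probe and detector and does not assume unbiased estimates. A matching construction shows that it is sharp.

We begin with the model. Relative to the compensated reference arm, the crystal has the Jones matrix

$$U=e^{i\varphi_y}\Pi_y+e^{i\varphi_z}\Pi_z,\qquad \Pi_{y,z}=\tfrac12(1\pm\mathbf a\cdot\boldsymbol\sigma),\tag{1}$$

where $\mathbf a$ is a unit Stokes vector and $\boldsymbol\sigma$ denotes the Pauli matrices. The experimenter knows only that $\mathbf a$ lies in the span of the first $k$ Stokes axes:

- For $k=1$ the crystal axes are known.
- For $k=2$, $\mathbf a=(\cos2\delta,\sin2\delta,0)$. This is the linearly birefringent crystal of Ref. [3] at an unknown angle $\delta$.
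- For $k=3$ the eigenpolarizations are arbitrary.

The retardance $\theta\in[0,\pi]$ is the distance between the two phases on the circle. We assume $\theta\ge\gamma$ for a fixed $\gamma\in(0,\pi)$, and no other knowledge of the phases.

In a *single measurement*, a probe prepared in advance sends at most $N$ photons once through the crystal. It may use any number of time bins and ancillas, and any joint detection is allowed. Repeated runs with $N$ photons in total are included. Let $D$ be the Euclidean distance between the true and estimated pairs of phases, taken modulo $2\pi$ and minimized over the two pairings. We define

$$\Delta^2(U)=\langle D^2\rangle,\qquad \mathcal R_N(k,\gamma)=\inf_{\text{probe, detection}}\ \sup_U\ \Delta^2(U).\tag{2}$$

The light is lossless and narrow-band unless stated otherwise. All derivations are given in the supplementary material.

Consider first the beating method with $N$ photons. For a horizontally polarized $N00N$ state with joint spectral density $p$, the photon-number parity at one output port is, up to a fixed fringe offset,

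$$\mathrm{Re}\int p(\omega_1,\dots,\omega_N)\prod_{l=1}^N\Big[\cos^2\!\delta\,e^{i\varphi_y(\omega_l)}+\sin^2\!\delta\,e^{i\varphi_z(\omega_l)}\Big]d^N\omega .\tag{3}$$

The cases $N=1,2$ give Eqs. (s17) and (s28) of Ref. [3]. The fringes become $N$ times faster, but the precision does not follow. If all photons enter the crystal with one polarization, then for large $N$

$$\sup_U\Delta^2(U)\ge\frac1{16N}.\tag{4}$$

This holds for any path entanglement, bandwidth and detector, even when $\delta$ is known. Kimura and Mitarai [15] found the same obstruction, in Fisher-information form, for parallel phase-estimation circuits.

Our main result is the limit when the polarization is unrestricted. Let $\Lambda_k$ be the lowest eigenvalue of

$$-2\Big(\partial_x^2+\frac1k\nabla_{\mathbf s}^2\Big)u=\Lambda_k u\quad\text{on}\quad K_k=\{(x,\mathbf s)\in\mathbb R\times\mathbb R^k:\ |\mathbf s|<x<1\},\tag{5}$$

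with $u=0$ on the boundary. Physically, $x$ is the fraction of the photons in the crystal arm, and $\mathbf s$ is their total Stokes vector divided by $N$. Then

$$\limsup_{N\to\infty}N^2\mathcal R_N(k,\gamma)\le\Lambda_k\ \text{ for every }\gamma,\qquad \lim_{\gamma\to0}\,\liminf_{N\to\infty}N^2\mathcal R_N(k,\gamma)=\Lambda_k .\tag{6}$$

For $k=1$ and $k=3$, $N^2\mathcal R_N\to\Lambda_k$ at each fixed $\gamma$. The constants satisfy

$$\Lambda_1=5\pi^2\ <\ \Lambda_2\ <\ \Lambda_3=\frac{56\pi^2}{9}\approx6.22\,\pi^2 .\tag{7}$$

Complete ignorance of the axes therefore raises the root-mean-square error by less than 12%. For comparison, aligning the light with each axis in turn and spending $N/2$ photons on each gives $8\pi^2/N^2$.

The optimal probe for $k=3$ has a closed form. Place one photon in each of $N$ time bins. In the state $|m,j\rangle$, the first $m$ photons take the crystal arm and the rest take the reference arm. The $m$ polarizations are coupled to total spin $j$, which is maximally entangled with an ancillary spin $j$. The probe is

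$$|\psi\rangle\propto\sum_{m=0}^N\ \sum_{j=m/2,\,m/2-1,\dots}v\Big(\frac{2j+1}{N+4},\frac{N+1-m}{N+4}\Big)|m,j\rangle,\tag{8}$$

$$v(r,t)=\sin\pi r\,\sin\frac{5\pi t}3+\sin2\pi r\,\sin\frac{4\pi t}3+\sin3\pi r\,\sin\frac{\pi t}3 .\tag{9}$$

The covariant measurement of Ref. [11] returns a Jones matrix $\tilde U$, whose eigenphases serve as the estimates. Uniformly over all crystals with $\theta\ge\gamma$,

$$\Delta^2(U)=\frac{56\pi^2}{9N^2}+O(N^{-5/2}).\tag{10}$$

Two such readings, at temperatures $\Delta T$ apart, give both effective thermo-optic coefficients once the numbers of whole fringes are known. For crystal length $L$ and wavelength $\lambda$, their summed mean-square error is $\frac{28}{9}(\lambda/NL\Delta T)^2$ to leading order.

The same argument gives the limit when only the retardance is wanted. The table lists $N^2$ times the optimal mean-square error, in the sense of Eq. (6). Here $j_0\approx2.405$ is the first zero of the Bessel function $J_0$.

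| Knowledge of the axes | Both phases | Retardance alone |
|---|---|---|
| Known [2,7] | $5\pi^2$ | $\pi^2$ |
| Linear, unknown angle | $\Lambda_2$ | $2j_0^2$ |
| Arbitrary | $56\pi^2/9$ | $4\pi^2/3$ |

The last entry is also attained by optimal estimation of a whole rotation [12]. Our bound shows that giving up the axis estimate cannot improve it.

Next we allow feedback. The first $\lfloor\sqrt N\rfloor$ photons locate the axes roughly, and the result sets the polarization frame of the remaining probe. This achieves

$$\sup_U\Delta^2(U)=\frac{5\pi^2+o(1)}{N^2}\tag{11}$$

with arbitrary unknown axes. No adaptive scheme with $N$ photon passes does better, even when the axes are given [7]. Feedback thus gains exactly the factor $56/45$, whereas it gains nothing in covariant estimation of a whole unitary [16]. For a sample with $d$ unknown eigenmodes, the gain grows at least linearly in $d$.

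Finally we include bandwidth and loss. Let the crystal arm have transmission $\eta$, and let each photon have the spectrum $\propto e^{-(\omega-\omega_0)^2/\sigma_\omega^2}$. As in Ref. [3], the phases are linear in frequency. Their slopes $\tau_y,\tau_z$ include both the walk-off and the imbalance of the MZI. All the constants above remain attainable provided

$$N\Big[1-\eta+\tfrac14\sigma_\omega^2\max(\tau_y^2,\tau_z^2)\Big]\to0 .\tag{12}$$

The error here is averaged over all runs, including those in which photons are lost. Some such condition is needed, because a fixed loss restores $1/N$ scaling [17].

In summary, we have determined how well one measurement can give both principal phases of an unaligned crystal. Polarization entanglement improves the $1/N$ error of the beating method to $1/N^2$, with sharp constants both with and without feedback. The results are theoretical and asymptotic in $N$, and they exclude retardances that vanish as $N$ grows. The optimal detection is collective, and a simple optical circuit for it remains to be found.

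# Supplementary material

Mixed probes can be purified, so we take pure ones. Let $\Gamma(U)$ apply $U$ to every photon in the crystal arm. With at most $N$ such photons,

$$\|\Gamma(U)-\Gamma(U')\|\le N\|U-U'\|.\tag{s1}$$

We write Hermitian matrices as $P=(x+\mathbf s\cdot\boldsymbol\sigma)/2$. The closure of $K_3$ is then $K=\{P\ge0,\ \mathrm{tr}P\le1\}$. The derivative with respect to $P$ along a Hermitian matrix $Y$ is denoted $\partial_Y$. In particular,

$$\partial_{\Pi_{y,z}}=\partial_x\pm\mathbf a\cdot\nabla_{\mathbf s}.\tag{s2}$$

The average of $-\sum_i\partial_{\Pi_i}^2$ over unit vectors $\mathbf a\in\mathbb R^k$ is the operator in Eq. (5).

**Derivation of the beating signal and its error bound**

With a suitable phase convention, the output beam splitter converts exchange of the two arms into the parity of one port. For the input $(|\Phi,0\rangle+|0,\Phi\rangle)/\sqrt2$, the mean parity is therefore $\mathrm{Re}\langle\Phi|\Gamma(U)|\Phi\rangle$. Each photon contributes the factor $\langle H|U(\omega)|H\rangle$, which gives Eq. (3).

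For Eq. (4) we use Le Cam's two-point argument. Let $H$ be the common polarization, $c=\langle H|\Pi_y|H\rangle$, and $h=N^{-1/2}$. Obtain $U'$ from $U$ by shifting the two phases by $(1-c)h$ and $-ch$ at all frequencies. Then $z=\langle H|U^\dagger U'|H\rangle$ has no term linear in $h$, and

$$|1-z|\le \tfrac12c(1-c)h^2\le\frac1{8N}.$$

If $p_m$ is the probability of $m$ photons in the crystal arm, the two outputs have overlap $|\sum_mp_mz^m|\ge7/8$. Their trace distance is thus below $1/2$, so the two outcome distributions share more than half of their weight.

The two phase pairs are at squared distance at least $1/(2N)$. The squared distances of any estimate from them therefore sum to at least $1/(4N)$. Hence $\Delta^2(U)+\Delta^2(U')\ge1/(8N)$, which proves Eq. (4).

**Derivation of the attainable error**

*Realizing a polynomial amplitude.* This step is the standard covariant construction [11]. Let $g(V)$ be a polynomial of degree at most $N$ in the entries of $V\in U(2)$, normalized in the Haar measure. Let $\Gamma_\nu$, of dimension $d_\nu$, run over the inequivalent irreducible parts of $V^{\otimes m}$ for $m\le N$, so that $\nu=(m,j)$. Then

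$$g(V)=\sum_\nu\sqrt{d_\nu}\,\mathrm{tr}[\Gamma_\nu(V)G_\nu],\qquad\sum_\nu\mathrm{tr}\,G_\nu^\dagger G_\nu=1.\tag{s3}$$

Regard each matrix $G_\nu$ as a vector of the photonic spin and its ancilla, and use the probe $\bigoplus_\nu G_\nu$. By Schur orthogonality, the vectors $\bigoplus_\nu\sqrt{d_\nu}\,\Gamma_\nu(\tilde U)$ form a complete measurement on this space. The outcome $\tilde U$ has amplitude $g(\tilde U^\dagger U)$. The error matrix $V=\tilde U^\dagger U$ thus has density $|g(V)|^2$, whatever $U$ is.

Write $V=e^{iY}$ with $\|Y\|\le\pi$. The Hoffman-Wielandt inequality and nondegenerate perturbation theory give, respectively,

$$D\le \mathrm{const}\cdot\|V-1\|,\qquad D^2=\sum_i(\mathrm{tr}\,\Pi_iY)^2+O(\|Y\|^3),\tag{s4}$$

uniformly for $\theta\ge\gamma$.

*Choosing the polynomial.* Let $u$ be real, smooth and compactly supported inside $K$. Up to normalization, take the Bernstein-type polynomial

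$$g_N(V)=\int_Ku(P)\,q^N\,dP,\qquad q=1+\mathrm{tr}[P(V-1)].\tag{s5}$$

On $K$ we have $|q|\le1-\mathrm{tr}P+|\mathrm{tr}PV|\le1$. For any Hermitian $Z$,

$$\partial_Z^{\,l}q^{N+l}=(N+1)\cdots(N+l)\,[\mathrm{tr}Z(V-1)]^l\,q^N .$$

Integrating by parts $l$ times, and letting $Z$ run over a basis, gives for every $l$

$$|g_N(V)|\le C_l\,(1+N\|V-1\|)^{-l}.\tag{s6}$$

Put $V=e^{iX/N}$. Then $g_N\to\hat u(X)=\int u(P)e^{i\mathrm{tr}PX}dP$ pointwise. The Haar density in these coordinates is bounded and tends to a constant. Since $N\|V-1\|\ge2\|X\|/\pi$, Eq. (s6) gives dominated convergence of all moments of $X$. Equation (s4) and Plancherel's identity now yield

$$N^2\Delta^2(U)\to Q_u(\mathbf a)=\frac{\sum_i\|\partial_{\Pi_i}u\|^2}{\|u\|^2}=\frac{2\|\partial_xu\|^2+2\|\mathbf a\cdot\nabla u\|^2}{\|u\|^2},\tag{s7}$$

uniformly over all $U$ with $\theta\ge\gamma$.

*Choosing $u$.* The ground state of Eq. (5) is unique, and hence invariant under orthogonal maps of $\mathbf s$. Approximate it in the energy norm by an invariant smooth function compactly supported in $K_k$. Multiply by a smooth bump in the remaining $3-k$ Stokes coordinates, narrow enough that the support stays inside $K$. For every unit $\mathbf a\in\mathbb R^k$, $Q_u(\mathbf a)$ is then the Rayleigh quotient of Eq. (5), and is arbitrarily close to $\Lambda_k$. This proves the first part of Eq. (6).

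**Derivation of the lower bound**

Take probes $\psi_N$ and detectors along a subsequence on which $N^2\sup_U\Delta^2$ tends to $C=\liminf N^2\mathcal R_N$.

*A limiting distribution on the cone.* Define

$$\chi_N(X)=\langle\psi_N|\Gamma(e^{iX/N})|\psi_N\rangle .$$

By Eq. (s1) these functions are uniformly Lipschitz, so a further subsequence converges locally uniformly to a function $\chi$. We have $e^{-iX/N}e^{iX'/N}=e^{i(X'-X)/N}+O(N^{-2})$. By Eq. (s1), every matrix $[\chi(X_l-X_{l'})]$ is therefore a limit of Gram matrices. Bochner's theorem gives a probability measure $\mu$ with

$$\chi(X)=\int e^{i\mathrm{tr}PX}\,d\mu(P).\tag{s8}$$

The generator of $t\mapsto\Gamma(e^{itX/N})$ is bounded above by $\max(0,\lambda_{\max}(X))=\max_{P\in K}\mathrm{tr}PX$. By Lévy's continuity theorem, $\mathrm{tr}PX$ obeys the same bound $\mu$-almost surely. Applying this to a countable dense set of $X$ shows that $\mu$ is supported on the closed convex set $K$.

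The measure $\mu$ does not depend on the crystal. This is where we use that the probe is prepared in advance.

*An uncertainty relation at each crystal.* Fix an admissible $U_0$ with retardance $\theta_0\in(\gamma,\pi)$. Parametrize the nearby crystals of the class as $U(h)=U_0[1+ih+O(h^2)]$, where $h$ lies in a real space $\mathcal T$ of Hermitian matrices. Set $\psi_h=\Gamma(U(h/N))\psi_N$. For bounded $h$ and $X$,

$$\langle\psi_h|\psi_{h+X}\rangle=\chi_N(X)+O(N^{-1}),\qquad N[\varphi_i(U(h/N))-\varphi_i(U_0)]=\mathrm{tr}\,\Pi_ih+O(N^{-1}).\tag{s9}$$

Near the phases of $U_0$, the metric $D$ is Euclidean on a ball of some radius $2\rho$. Replace any estimate outside this ball by its center. This cannot increase the error for true values within $\rho$ of the center. After a Naimark extension, the estimates are therefore represented by bounded self-adjoint operators $\Phi_y,\Phi_z$.

Let $w$ be the normalized indicator function of a ball of radius $R$ in $\mathcal T$. Consider the state-valued square-integrable function $\Psi(h)=w(h)\psi_h$, and the operators

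$$A_i=N[\Phi_i-\varphi_i(U_0)]-\mathrm{tr}\,\Pi_ih,\qquad (S_X\Psi)(h)=\Psi(h+X).$$

Equation (s9) gives $\limsup_N\sum_i\|A_i\Psi\|^2\le C$. Direct calculation gives $[A_i,S_X]=\mathrm{tr}(\Pi_iX)S_X$.

For a real trigonometric polynomial $F(P)=\sum_lc_le^{i\mathrm{tr}PX_l}$ with frequencies $X_l\in\mathcal T$, define $\hat F=\sum_lc_lS_{X_l}$. This operator is self-adjoint, the map $F\mapsto\hat F$ preserves products, and $i[A_i,\hat F]=\widehat{\partial_{\Pi_i}F}$. Expanding $\|(A_i-i\hat F_i)\Psi\|^2\ge0$ gives

$$\|A_i\Psi\|^2\ge\langle\Psi|\,\widehat{\partial_{\Pi_i}F_i}-\hat F_i^2\,|\Psi\rangle .$$

Let $N\to\infty$ and then $R\to\infty$. By Eq. (s9), $\langle\Psi|S_X|\Psi\rangle\to\chi(X)$. Hence, for all such $F_y,F_z$,

$$C\ge\sum_i\int_K\big(\partial_{\Pi_i}F_i-F_i^2\big)\,d\mu .\tag{s10}$$

*Averaging over the axes.* We choose $F_i$ to be a logarithmic derivative, as in Barta's eigenvalue bound [18]. Dilate $K_k$ by $1+\epsilon$ about an interior point, and let $u_\epsilon$ be the ground state of the larger cone. It is smooth and positive near the closure of $K_k$. The function $f=-\ln u_\epsilon$ satisfies $\partial_Y^2f-(\partial_Yf)^2=-\partial_Y^2u_\epsilon/u_\epsilon$. At every point of $K$, therefore,

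$$\Big\langle\sum_i\big[\partial_{\Pi_i}^2f-(\partial_{\Pi_i}f)^2\big]\Big\rangle_{\mathbf a}=\frac{\Lambda_k}{(1+\epsilon)^2}.\tag{s11}$$

Cut $f$ off smoothly outside the closure of $K_k$ and truncate its Fourier series. This approximates $f$ in $C^2$ by a real trigonometric polynomial with frequencies in $\mathcal V_k=\mathrm{span}(1,\sigma_1,\dots,\sigma_k)$. We keep the name $f$, and take Eq. (s11) to hold within $\epsilon$.

For $k=1$ and $k=3$ we have $\mathcal T=\mathcal V_k$. Insert $F_i=\partial_{\Pi_i}f$ into Eq. (s10) and average over the axis of $U_0$. Since $\mu$ is the same for every axis, $C\ge\Lambda_k(1+\epsilon)^{-2}-\epsilon$. Hence $C\ge\Lambda_k$ for every $\gamma$.

For $k=2$, write $U_0\propto e^{i\theta_0\mathbf a\cdot\boldsymbol\sigma/2}$. Then

$$U_0^\dagger\partial_\delta U_0=2i\sin\frac{\theta_0}2\Big[\cos\frac{\theta_0}2\,(\mathbf e_3\times\mathbf a)+\sin\frac{\theta_0}2\,\mathbf e_3\Big]\cdot\boldsymbol\sigma .$$

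Thus $\mathcal T=O\mathcal V_2$, where $O$ rotates Stokes vectors by $\theta_0/2$ about $\mathbf a$. This rotation fixes $\Pi_i$ and preserves $K$. Use $F_i=\partial_{\Pi_i}(f\circ O^{-1})$, whose frequencies lie in $\mathcal T$. As $\theta_0\to0$, the integrand of Eq. (s10) tends to the unrotated one, uniformly in $P$ and $\mathbf a$. For all sufficiently small $\gamma$ we therefore get $C\ge\Lambda_2(1+\epsilon)^{-2}-2\epsilon$. This completes the proof of Eq. (6).

**Derivation of the constants and the explicit probe**

The region $K_1$ is a right isosceles triangle with legs $\sqrt2$. Its lowest Laplace eigenvalue is $5\pi^2/2$, so $\Lambda_1=5\pi^2$.

For $k=3$, put $r=|\mathbf s|$, $t=1-x$ and $u=v/r$. Equation (5) becomes

$$-\big(2\partial_t^2+\tfrac23\partial_r^2\big)v=\Lambda_3v,\qquad r,t>0,\quad r+t<1,\tag{s12}$$

with $v=0$ on the boundary. Stretching $r$ by $\sqrt3$ gives twice the Laplacian on half of an equilateral triangle of side 2. The lowest Laplace eigenvalue of that region is $28\pi^2/9$ [19], so $\Lambda_3=56\pi^2/9$. The same triangle governs the estimation of an $SU(3)$ matrix [14].

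To compare the constants, note that the symmetric ground state on $K_k$ satisfies $\|\nabla u\|^2/k=\sum_{l<k}\|\partial_{s_l}u\|^2/(k-1)$. So $\Lambda_k$ is an average of Rayleigh quotients of the $(k-1)$ problem over the slices $s_k=\text{const}$. Every slice with $s_k\ne0$ omits an open part of $K_{k-1}$. Strict domain monotonicity gives $\Lambda_k>\Lambda_{k-1}$, which proves Eq. (7).

Each term of Eq. (9) satisfies the differential equation (s12) with eigenvalue $56\pi^2/9$, and vanishes at $r=0$ and at $t=0$. On $t=1-r$ the three terms are

$$\tfrac12(c_4-c_1),\quad\tfrac12(c_1-c_{-5}),\quad\tfrac12(c_{-5}-c_4),\qquad c_l=\cos\frac{\pi(2lr+1)}3,$$

and they sum to zero. Thus $v$ is a ground state.

For the probe (8), $g$ is a sum of characters with coefficients $v$. The eigenbasis of $V$ is therefore uniformly distributed. If $\alpha,\beta$ are the eigenphases of $V$, averaging over this basis gives

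$$\Big\langle\sum_i(\mathrm{tr}\,\Pi_iY)^2\Big\rangle=\tfrac13\big\langle\alpha^2+\beta^2+(\alpha+\beta)^2\big\rangle .\tag{s13}$$

Put $M=N+4$, $n_1=m/2+j+2$ and $n_2=m/2-j+1$. By Weyl's character and integration formulas, $(\alpha,\beta)$ has a density proportional to $|\sum b_{n_1n_2}e^{i(n_1\alpha+n_2\beta)}|^2$, where

$$b_{n_1n_2}=v\Big(\frac{n_1-n_2}M,\,1-\frac{n_1+n_2}M\Big)$$

for $n_1,n_2\ge0$ and $n_1+n_2\le M$, and $b=0$ elsewhere. Here we used that $v$ is odd in $r$. The array $b$ samples a Lipschitz function that is smooth except on the three edges of this triangle.

Multiplication by $e^{i\alpha}-1$, $e^{i\beta}-1$ or $e^{i(\alpha+\beta)}-1$ takes a first difference of $b$. Up to sign and a factor $1/M$, these differences approximate $(\partial_r-\partial_t)v$, $(\partial_r+\partial_t)v$ and $2\partial_tv$.

Second differences are $O(M^{-2})$ in the interior and $O(M^{-1})$ at $O(M)$ edge points. Since $\sum b^2$ is of order $M^2$, Parseval's identity gives $\langle\|Y\|^4\rangle=O(M^{-3})$. Parseval's identity for the first differences, with Riemann summation, then turns Eq. (s13) into

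$$\frac{\tfrac23\|\partial_rv\|^2+2\|\partial_tv\|^2}{M^2\|v\|^2}+O(M^{-3})=\frac{56\pi^2}{9M^2}+O(M^{-3}).$$

By the Cauchy-Schwarz inequality, $\langle\|Y\|^3\rangle=O(M^{-5/2})$. Equation (s4) now gives Eq. (10).

The density of $Y$ is even, so the errors of two independent readings add in square to leading order. The eigenvectors of $\tilde U$ pair the phases of the two readings correctly, except with probability $O(N^{-3})$. Multiplying $2\Delta^2$ by $(\lambda/2\pi L\Delta T)^2$ gives the stated thermo-optic error.

For the retardance alone, replace the two directions $\Pi_i$ in Eqs. (s7) and (s10) by the single direction $\Pi_y-\Pi_z$. Folding the estimate into $[0,\pi]$ cannot increase its error. The averaged operator is now $-(4/k)\nabla_{\mathbf s}^2$, and its domain is the projection of $K_k$, which is the unit ball of $\mathbb R^k$. For the upper bound, multiply a function on the ball by a narrow bump just below $x=1$. For the lower bound, take $f$ independent of $x$. The lowest Laplace eigenvalues of the ball are $\pi^2/4$, $j_0^2$ and $\pi^2$ for $k=1,2,3$, which gives the table.

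**Derivation of the results for feedback and for $d$ modes**

Choose a smooth $u$ with $Q_u(\mathbf e_1)\le5\pi^2+\epsilon$. Run the probe (8) with $\lfloor\sqrt N\rfloor$ photons. Because $\theta\ge\gamma$, the axis of $\tilde U$ tends to $\pm\mathbf a$ in probability, uniformly in $U$.

Use the probe (s5) for the remaining photons, rotated so that $\mathbf e_1$ points along the estimated axis. The limit (s7) is uniform, and $Q_u$ is bounded, even and continuous in $\mathbf a$. Hence $\limsup N^2\sup_U\Delta^2\le5\pi^2+\epsilon$ for every $\epsilon>0$.

The converse follows from Theorems 1 and 3 in the supplement of arXiv:2107.10863 [7]. They allow $N$ single-photon passes with arbitrary ancillas and intermediate controls, and $d$ phases on known modes ranging over any cube. They bound $N^2$ times the minimax error below, asymptotically, by the lowest Dirichlet eigenvalue of $\{x_i\ge0,\ \sum x_i\le1\}$. For $d=2$ this eigenvalue is $5\pi^2$, which proves Eq. (11).

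The derivations of Eqs. (s7) and (s10) apply unchanged to $U\in U(d)$ with eigenphases at least $\gamma<2\pi/d$ apart, with $K$ the corresponding set of $d\times d$ matrices. For a uniformly distributed eigenbasis,

$$\Big\langle\sum_i(\mathrm{tr}\,\Pi_iX)^2\Big\rangle=\frac{\mathrm{tr}X^2+(\mathrm{tr}X)^2}{d+1}.$$

The ground state depends only on the eigenvalues $x_1>\dots>x_d$ of $P$. Multiplying it by their Vandermonde determinant turns the averaged operator into $-[\sum_i\partial_i^2+(\sum_i\partial_i)^2]/(d+1)$. Substitute $x_i=y_i-y_{d+1}$ with $\sum_{i=1}^{d+1}y_i=1$. The single-measurement constant becomes $\lambda_1(\Omega)/(d+1)$, where $\lambda_1(\Omega)$ is the lowest Dirichlet eigenvalue of

$$\Omega=\Big\{y_1\ge\dots\ge y_{d+1}\ge0,\ \sum_i y_i=1\Big\}.$$

This constant is known to grow at least as $d^4$, since it bounds from above the error constant of $SU(d+1)$ estimation, which has that order [13,14]. The feedback argument above attains the known-mode constant, which is at most $[2+o(1)]d^3$ [7]. The ratio therefore grows at least linearly in $d$.

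**Derivation of the results for bandwidth and loss**

Let the receiver accept a block of photons if every time bin still holds one photon in the original spectral mode. On acceptance, $U$ is replaced by $UB$, where

$$B=\sqrt\eta\,\sum_ie^{-\sigma_\omega^2\tau_i^2/4}\,\Pi_i .$$

Equation (12) gives $\kappa=N\|1-B\|\to0$. The rejection probability is at most $1-(1-\kappa/N)^{2N}\le2\kappa$.

The accepted amplitude is $(\mathcal Bg)(V)=g(VB)$. By Eq. (s3), $\mathcal B$ is a contraction on polynomials, and $\|\mathcal B-1\|\le l\kappa/N$ on those of degree at most $l$. The matrix polynomial $W=(V-1)g$ has degree at most $N+1$, and for our probes its $L^2$ norm is $O(1/N)$. Therefore

$$(V-1)(\mathcal Bg-g)=(\mathcal B-1)W+V(1-B)\,\mathcal Bg$$

has norm $O(\kappa/N)$. By Eq. (s4), accepted events contribute at most $[\Delta+O(\kappa/N)]^2$ to the mean-square error, where $\Delta^2$ is its ideal value.

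To cover the rejected events, divide the photons into independent blocks. The main block has $\lfloor(1-\epsilon)N\rfloor$ photons. Reserve blocks, in the states (8), have $\lfloor2^{-l}\epsilon N\rfloor$ photons for $l=1,2,\dots$. All blocks are sent, and the estimate from the first accepted one is reported. An empty block counts as accepted and returns a fixed guess.

Reserve block $l$ is reached with probability at most $(2\kappa)^l$, and then contributes $O(4^l/\epsilon^2N^2)$. The reserve blocks together add

$$O\Big(\frac1{\epsilon^2N^2}\sum_{l\ge1}(8\kappa)^l\Big)=o(N^{-2}).$$

Letting $N\to\infty$ and then $\epsilon\to0$ recovers each ideal constant. In the feedback scheme the first stage is accepted with probability tending to one, so the same conclusion holds for Eq. (11).
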